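\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Orthonormality, regularity and optimal support of coiflets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every real solution of Daubechies' coiflet equations generates an orthonormal wavelet basis, whose regularity grows at least linearly with the order. We also show that the least support radius of a coiflet of order $L$ about an integer or half-integer centre is $(\sqrt3+o(1))L$, rather than the $3L/2$ suggested by counting parameters. This radius is attained both by real and by complex symmetric orthonormal coiflets of high regularity.
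\end{abstract}

\section{Introduction}

In \cite{Dau2} Daubechies, following a request of Coifman motivated by the algorithms of \cite{BCR}, looked for compactly supported orthonormal wavelets whose scaling function has vanishing moments as well. For order $L=2K$ she placed the filter on the lopsided interval $[-L,2L-1]$, reduced the problem to $K$ quadratic equations in $K$ unknowns, and solved them numerically for $K\leq5$. Wavelets of this kind are called coiflets.

The equations do not say whether a solution produces an orthonormal basis, or how smooth that basis is. As far as we know, both properties have been checked only one filter at a time. The closest result covering all orders is due to Han \cite{Han}, who constructed complex symmetric orthonormal coiflets of length $4L-2$. A count of equations and unknowns suggests that length about $3L$ should suffice, wherever the centre is placed.

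Here we settle the question of orthonormality and growing regularity for all real solutions of Daubechies' equations at once. We also find how tightly a coiflet can be concentrated about its centre. The parameter count turns out to be wrong: the shortest symmetric coiflet of order $L$ has length $(2\sqrt3+o(1))L$. The same constant governs real coiflets, so that a lopsided support such as that of \cite{Dau2} is unavoidable at length $3L$.

Our arguments use the real part of the filter instead of its squared modulus. Orthogonality makes the real part twice as flat as the filter, and subjects it to a convex inequality which ties the pass band to the stop band. The extremal problem for this inequality is solved by a logarithmic potential defined through a cubic equation. A filter is then recovered from its real part by writing a nonnegative polynomial as a sum of two squares. For symmetric filters this last step is the idea of \cite{Han}; a similar completion is used for composite pulses in \cite{LYC}. We also use the electrostatic bound for incomplete polynomials of Saff, Ullman and Varga \cite{SUV}, and the estimate of infinite products of Cohen and Conze \cite{CC} and Volkmer \cite{Vol}.

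For other formulations of the coiflet equations, other choices of centre, and solutions of low order, see \cite{CFN,MBH,WBE}. We do not prove that Daubechies' system, with its length of exactly $3L$, is solvable for every $K$. The real coiflets that we construct for all orders are longer, though their radius is asymptotically smaller.

The plan of the paper is the following. Section 2 contains the definitions and the main theorem. In Section 3 we pass from filters to a convex class of real polynomials and back. The extremal potential is constructed in Section 4, and in Section 5 it is used to find the least degree in that class. Section 6 gives a priori bounds for filters of radius at most $2L-1$. The main theorem is proved in Section 7, and Section 8 presents an explicit family of real coiflets.

\section{The main theorem}

A \emph{filter} is a trigonometric polynomial $m(\xi)=\sum_{k\in\Z}h_ke^{-ik\xi}$ with complex coefficients. Let $L\geq2$ be an integer and let $c\in\frac12\Z$. We call $m$ a \emph{coiflet filter of order $L$ with centre $c$} if it satisfies the following conditions:
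\begin{enumerate}
\item[$(A1)$] $|m(\xi)|^2+|m(\xi+\pi)|^2=1$ for all $\xi\in\R$;
\item[$(A2)$] $m(\xi+\pi)=O(\xi^L)$ as $\xi\to0$;
\item[$(A3)$] $e^{ic\xi}m(\xi)=1+O(\xi^L)$ as $\xi\to0$.
\end{enumerate}
The filter is \emph{real} if all $h_k$ are real, and \emph{symmetric} if $h_{2c-k}=h_k$ for all $k$. Its \emph{support} is the smallest interval containing all $k$ with $h_k\neq0$. Its \emph{length} is the number of integers in the support, and its \emph{radius} is
\[
R(m)=\max\{|k-c| : h_k\neq0\}.
\]
The real solutions of Daubechies' system are real coiflet filters of order $L=2K$ with centre $0$ and support in $[-L,2L-1]$ (see \cite[Section 8.2]{Dau}).

The \emph{scaling function} $\varphi\in L^2(\R)$ of $m$ is defined by
\[
\widehat\varphi(\xi)=\prod_{j=1}^\infty m(2^{-j}\xi).
\]
It vanishes outside the support of $m$. By $(A3)$, its moments about $c$ of orders $1,\dots,L-1$ are zero. We say that $m$ is \emph{orthonormal} if the integer translates of $\varphi$ are orthonormal. In that case the associated wavelet generates an orthonormal basis of $L^2(\R)$, and it has $L$ vanishing moments by $(A2)$. Condition $(A1)$ is necessary for orthonormality, but not sufficient.

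We measure regularity by the exponent
\[
\kappa(m)=\sup\{\theta : \widehat\varphi(\xi)=O(|\xi|^{-\theta})\text{ as }|\xi|\to\infty\}.
\]
Both $\varphi$ and the wavelet are of class $C^r$ for every integer $0\leq r<\kappa(m)-1$. The letters $C,C_1,C_2$ denote positive absolute constants, and $C$ may change from line to line.

We can now state our result.

\begin{theorem}\label{main}
For every $L\geq2$ the following hold.
\begin{itemize}
\item[\emph{[i]}] Every real coiflet filter $m$ of order $L$ with integer centre and $R(m)\leq2L-1$ is orthonormal, and $\kappa(m)\geq L/120-2$.
\item[\emph{[ii]}] Every coiflet filter $m$ of order $L$ satisfies
\[
R(m)\geq\sqrt3\,L-CL^{1/3}\log L.
\]
\item[\emph{[iii]}] There are a real coiflet filter of order $L$ with centre $0$ and a symmetric one with centre $1/2$, each of which is orthonormal and satisfies
\[
R(m)\leq\sqrt3\,L+CL^{3/5}\log L,\qquad \kappa(m)\geq\gamma L-CL^{3/5}\log L.
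\]
Here $\gamma=0.250\ldots$ is the constant defined in \eqref{gamma}.
\end{itemize}
\end{theorem}

A symmetric filter has length $2R(m)+1$. For any filter, the distance from $c$ to the midpoint of the support is $R(m)$ minus half the diameter of the support. Hence we obtain:

\begin{corollary}
For every $K$, each real solution of Daubechies' system generates an orthonormal wavelet basis, and has $\kappa(m)\geq K/60-2$. The least length of a symmetric coiflet filter of order $L$ is $(2\sqrt3+o(1))L$. If a coiflet filter of order $L$ has length at most $3L$, then its centre lies at distance at least $(\sqrt3-\frac32-o(1))L$ from the midpoint of its support.
\end{corollary}

The constant $1/120$ is not meant to be sharp. The proof of the theorem is completed in Section 7. We begin by removing the quadratic equations from the problem.

\section{The real part of a filter}

Throughout the paper the variables $t,s,x$ are related by
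\[
t^2+s^2=1,\qquad x=2t^2-1=1-2s^2 .
\]
They stand for $\cos(\xi/2)$, $\sin(\xi/2)$ and $\cos\xi$. Exchanging $t$ and $s$ replaces $x$ by $-x$.

\begin{definition}
A real polynomial $A$, either even or odd, is \emph{admissible of order $L$} if $(1-t)^L$ divides $1-A(t)$ and
\begin{equation}\label{adm}
A(t)^2+A(s)^2\leq1\quad\text{for all real $t,s$ with }t^2+s^2=1 .
\end{equation}
\end{definition}

For such a polynomial we have
\begin{equation}\label{couple}
A(s)^2\leq1-A(t)^2\leq2(1-A(t)).
\end{equation}
Therefore $A$ vanishes at $0$ to order at least $L$.

If $m$ satisfies $(A1)$ and $\mu(\xi)=e^{ic\xi}m(\xi)$, then
\begin{equation}\label{basic}
2\big(1-\re\mu(\xi)\big)=|1-\mu(\xi)|^2+|m(\xi+\pi)|^2 .
\end{equation}
Thus, given $(A1)$, conditions $(A2)$ and $(A3)$ together are equivalent to $\re\mu(\xi)=1+O(\xi^{2L})$.

\begin{lemma}\label{realpart}
Let $m$ be a coiflet filter of order $L$. There is an admissible polynomial $A$ of order $L$, with $\deg A\leq2R(m)$ and with the parity of $2c$, such that
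\[
\tfrac12\big(\re\mu(\xi)+\re\mu(-\xi)\big)=A(\cos(\xi/2)).
\]
If $m$ is real, then the left-hand side equals $\re\mu(\xi)$.
\end{lemma}

\begin{proof}
The left-hand side is $\sum_k(\re h_k)\cos((k-c)\xi)$. This gives a polynomial $A$ with the stated degree and parity, and \eqref{basic} shows that $(1-t)^L$ divides $1-A(t)$. Moreover,
\begin{align*}
A(\cos(\xi/2))^2&\leq\tfrac12\big(|m(\xi)|^2+|m(-\xi)|^2\big),\\
A(\sin(\xi/2))^2&\leq\tfrac12\big(|m(\xi-\pi)|^2+|m(\pi-\xi)|^2\big).
\end{align*}
Adding these and using $(A1)$ gives \eqref{adm}. For real $m$ we have $\mu(-\xi)=\overline{\mu(\xi)}$.
\end{proof}

The next lemma is a converse. Its second part is essentially the construction of \cite{Han}.

\begin{lemma}\label{completion}
Let $A$ be admissible of order $L$ and of degree $n$.
\begin{itemize}
\item[$(a)$] If $A$ is even and $A(t)\geq1$ for $t\geq1$, then there is a real coiflet filter of order $L$ with centre $0$ and radius at most $n/2$.
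\item[$(b)$] If $A$ is odd, then there is a symmetric coiflet filter of order $L$ with centre $1/2$ and radius at most $n/2+1$.
\end{itemize}
In both cases the filter satisfies $\re\mu(\xi)=A(\cos(\xi/2))$.
\end{lemma}

\begin{proof}
By \eqref{basic}, it is enough to find a filter satisfying $(A1)$ with the given real part.

$(a)$ Write $A(t)=p(x)$, so that $\deg p=n/2$, $p(1)=1$ and $p(-1)=0$. The even polynomial
\[
D(x)=\frac{1-p(x)^2-p(-x)^2}{1-x^2}
\]
is nonnegative on $[-1,1]$ by \eqref{adm}. It is nonnegative for $|x|>1$ because $p\geq1$ on $[1,\infty)$. Hence $D$ is a nonnegative constant times a product of factors of the forms
\[
\alpha^2+x^2,\qquad x^4+\beta x^2+\alpha^2=(x^2-\alpha)^2+(\beta+2\alpha)x^2\quad(|\beta|\leq2\alpha).
\]
Each factor is $|q_0+iq_1|^2$ on $\R$, where $q_0$ is a real even polynomial and $q_1$ is a real odd one. Polynomials of the form $q_0+iq_1$ are closed under multiplication. Consequently
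\[
D=2(q_0^2+q_1^2)=q(x)^2+q(-x)^2
\]
for some real polynomial $q=q_0+q_1$ of degree at most $n/2-1$. The filter
\[
m(\xi)=p(\cos\xi)+i\sin\xi\;q(\cos\xi)
\]
is real and satisfies $(A1)$.

$(b)$ The square $A(t)^2$ is a polynomial of degree $n$ in $x$. Hence $1-A(t)^2-A(s)^2$ is a polynomial in $X=x^2$ which is nonnegative on $[0,1]$. Its degree is at most $2k$, where $k=\lceil(n-1)/4\rceil$. By the Markov--Luk\'acs theorem \cite[Section 1.21]{Sze}, it equals $f_0(X)^2+X(1-X)f_1(X)^2$ for real polynomials with $\deg f_0\leq k$ and $\deg f_1\leq k-1$.

Put $q(x)=f_0(x^2)+x(1-x)f_1(x^2)$. Its even and odd parts are $q_0=f_0(x^2)-x^2f_1(x^2)$ and $q_1=xf_1(x^2)$. Therefore
\[
t^2q(x)^2+s^2q(-x)^2=(q_0+xq_1)^2+(1-x^2)q_1^2=1-A(t)^2-A(s)^2 .
\]
It follows that $m(\xi)=e^{-i\xi/2}\big(A(t)+itq(x)\big)$, with $t=\cos(\xi/2)$, satisfies $(A1)$. The expression in parentheses is an odd polynomial in $t$ of degree at most $4k+1\leq n+2$. So $m$ is a symmetric filter of the stated radius.
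\end{proof}

\section{The extremal potential}

Inequality \eqref{couple} suggests looking for a potential whose value at $-x$ is half its value at $x$. We construct it explicitly.

Let $\Omega=(\C\cup\{\infty\})\setminus[-1,0]$. For $x\in\Omega$, the equation $\cosh3\tau=1/x$ has a solution with $|\im\tau|<\pi/3$, unique up to sign. Thus $y(x)=\cosh\tau$ is holomorphic in $\Omega$, satisfies $\re y>1/2$, and solves $4y^3-3y=1/x$. This equation can be written in the forms
\begin{equation}\label{cubic}
\begin{gathered}
\frac1x=y(4y^2-3),\\
\frac1x-1=(y-1)(2y+1)^2,\qquad\frac1x+1=(y+1)(2y-1)^2 .
\end{gathered}
\end{equation}
We have $y(1)=1$ and $y(\infty)=\sqrt3/2$. Also $y\to1/2$ as $x\to-1$, and $y\to\infty$ as $x\to0$. On $(0,1]$ the function $y$ decreases, and $1\leq y\leq x^{-1/3}$.

If $x=1/\cosh3\tau\in(0,1)$, then the two boundary values of $y$ at $-x$ are the conjugate numbers $\cosh(\tau\pm i\pi/3)$. The one taken from the upper half-plane has negative imaginary part, since $\im\cosh\tau$ and $\im\cosh3\tau$ have the same sign in the strip.

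Put $E_\alpha=\log|(y-\alpha)/(y+\alpha)|$ and define
\begin{equation}\label{UH}
H=-E_{\sqrt3/2},\qquad U=2E_1+2E_{1/2}+2\sqrt3\,H .
\end{equation}
Since the boundary values of $y$ are conjugate, these functions extend continuously across $(-1,0]$, with $U(0)=H(0)=0$. The constant in Theorem \ref{main} is
\begin{equation}\label{gamma}
\gamma=-\frac{U(1/2)}{4\log2}.
\end{equation}

\begin{proposition}\label{potential}
The functions $H$ and $U$ have the following properties.
\begin{itemize}
\item[$(a)$] $H$ is continuous on $\C$ and harmonic off $[-1,0]$, and $H-\log|x|$ is bounded near $\infty$. On $[0,1]$ it increases, and $H(x)\geq\sqrt3\,x^{1/3}$.
\item[$(b)$] $U$ decreases on $[0,1)$, and $U(x)\geq-4x^{5/3}$ on $[0,1/2]$.
\item[$(c)$] $U(x)=2\log|1-x|+\log|1+x|+V(x)$, where $V$ is continuous on $\C$ and
\[
V(x)=\int_{-1}^0\log\Big|1-\frac xu\Big|\,\rho(u)\,du .
\]
Here $0<\rho(u)\leq C(1+u)^{-1/2}$ on $(-1,0)$, and $\int\rho=\sigma:=2\sqrt3-3$.
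\item[$(d)$] $H(x)=2H(-x)$ and $U(x)=2U(-x)$ for $0\leq x<1$.
\end{itemize}
\end{proposition}

\begin{proof}
Assertion $(a)$ follows from the first identity in \eqref{cubic} and from the inequality $\log\frac{y+\alpha}{y-\alpha}\geq2\alpha/y$, valid for $y>\alpha>0$.

The function $U$ is locally the real part of a holomorphic function whose derivative with respect to $y$ is
\[
\frac4{y^2-1}+\frac2{y^2-\frac14}-\frac6{y^2-\frac34}=\frac{12}{(y^2-1)(4y^2-1)(4y^2-3)} .
\]
By \eqref{cubic}, $dx/dy=-3x^2(4y^2-1)$ and $1-x^2=x^2(y^2-1)(4y^2-1)^2$. Hence the derivative with respect to $x$ is
\begin{equation}\label{deriv}
-\frac{4xy}{1-x^2}.
\end{equation}
This is negative on $(0,1)$, and at least $-\frac{16}3x^{2/3}$ on $(0,1/2]$. This proves $(b)$.

The function
\[
f(x)=-\frac{4xy}{1-x^2}-\frac2{x-1}-\frac1{x+1}
\]
is holomorphic in $\Omega$, and $f(x)=\sigma/x+O(x^{-2})$ at infinity. It is bounded near $0$. By \eqref{cubic}, it is $O(|x+1|^{-1/2})$ near $-1$. Cauchy's formula therefore gives $f(x)=\int_{-1}^0\rho(u)(x-u)^{-1}du$, where
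\[
\rho(u)=-\frac1\pi\im f(u+i0)=\frac{4|u|\,|\im y(u+i0)|}{\pi(1-u^2)}>0 .
\]
Integrating and using $U(0)=0$, we obtain $(c)$.

For $(d)$, let $0<x<1$ and let $y_0=y(x),y_1,y_2$ be the roots of $4y^3-3y=1/x$. The boundary values of $y$ at $-x$ are $-y_1$ and $-y_2$. Thus
\[
E_\alpha(x)-2E_\alpha(-x)=\sum_{j=0}^2\log\Big|\frac{y_j-\alpha}{y_j+\alpha}\Big|
=\log\Big|\frac{1-(4\alpha^3-3\alpha)x}{1+(4\alpha^3-3\alpha)x}\Big| .
\]
For $\alpha=\sqrt3/2,\ 1,\ 1/2$ the number $4\alpha^3-3\alpha$ equals $0,\ 1,\ -1$, respectively. Substitution in \eqref{UH} gives $(d)$.
\end{proof}

\section{The degree of admissible polynomials}

In this section $t$ and $s$ are nonnegative whenever they are determined from $x\in[0,1]$. We first use $U$ and $H$ as barriers.

\begin{proposition}\label{lower}
If $A$ is admissible of order $L$ and has degree $n$, then
\[
n-1\geq2\sqrt3\,(L-1)-2n^{1/3}\log(6n^4).
\]
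\end{proposition}

\begin{proof}
Put $\Delta=2\sqrt3(L-1)-(n-1)$. We may assume that $\Delta>0$. The function
\[
\Psi=(L-1)U-\Delta H
\]
decreases on $[0,1)$, and there $\Psi(x)=2\Psi(-x)$.

Since $A'$ is even or odd, $A'(t)^2=W(x)$ for a nonzero polynomial $W$ of degree $n-1$. This polynomial is divisible by $(1-x)^{2L-2}(1+x)^{L-1}$. By Proposition \ref{potential}, the function
\[
F=\log|W|-\Psi
\]
extends to a continuous function from $\C$ to $[-\infty,\infty)$. It is subharmonic off $[-1,0]$. It is bounded near infinity by the choice of $\Delta$. Hence $M=\sup_\C F$ is finite and is attained on $[-1,0]$.

Let $0\leq x<1$. Integrating $A'$ over $[t,1]$, and using $1-t\leq s^2$ and the monotonicity of $\Psi$, we get
\begin{equation}\label{tail}
1-A(t)\leq s^2e^{(M+\Psi(x))/2}.
\end{equation}
The right-hand side increases with $s$. So \eqref{couple} and the parity of $A$ give
\[
\max_{[-s,s]}A^2\leq2s^2e^{(M+\Psi(x))/2}.
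\]
Markov's inequality $|A'(s)|\leq n^2s^{-1}\max_{[-s,s]}|A|$ now yields
\[
W(-x)=A'(s)^2\leq2n^4e^{M/2+\Psi(-x)} .
\]
Thus $F\leq\log(2n^4)+M/2$ on $(-1,0]$, and by continuity on $[-1,0]$. It follows that $e^{M/2}\leq2n^4$. Since $U\leq0$ and $s^2\leq1/2$ for $0\leq x<1$, inequality \eqref{tail} becomes
\begin{equation}\label{tail2}
1-A(t)\leq n^4e^{-\Delta H(x)/2}.
\end{equation}

On the other hand, $A(1/\sqrt2)\leq1/\sqrt2$ by \eqref{adm}. By Bernstein's inequality, the derivative of $\theta\mapsto A(\cos\theta)$ is bounded by $n$. At $t=\cos(\frac\pi4-\frac1{8n})$ we therefore have
\[
A(t)\leq\frac1{\sqrt2}+\frac18<\frac56 .
\]
At this point $x=\sin\frac1{4n}\geq\frac1{5n}$, so $H(x)\geq\sqrt3(5n)^{-1/3}\geq n^{-1/3}$. Inserting these bounds in \eqref{tail2}, we find $\Delta\leq2n^{1/3}\log(6n^4)$.
\end{proof}

To show that this bound is asymptotically attained, we replace $\rho$ by equal point masses, a standard device in weighted approximation (see \cite{ST}).

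\begin{lemma}\label{discrete}
Let $L\geq3$, $N=L-1$ and $d=\lceil\sigma N/4\rceil$. There is a real polynomial $P$ of degree $d$ such that
\[
P^2\leq L^{C_1}e^{NV/2}\ \text{ on }[-1,1],\qquad P^2\geq L^{-C_1}e^{NV/2}\ \text{ on }[0,1].
\]
\end{lemma}

\begin{proof}
Choose $-1=u_0<u_1<\dots<u_d=0$ so that $\rho$ has integral $\sigma/d$ over each interval $I_j=[u_{j-1},u_j]$. Put
\[
P_0(x)=\prod_{j=1}^d(x-u_{j-1}),\qquad v_j(x)=\frac d\sigma\int_{I_j}\log|x-u|\,\rho(u)\,du .
\]
For $x\geq0$ we have $\log|x-u_{j-1}|\geq v_j(x)$ for all $j$. Hence $\log|P_0|\geq\sum_jv_j$ there.

Now let $x\in[-1,1]$. Choose $k$ with $x\in I_k$, or put $k=d$ if $x>0$. Then $\log|x-u_{j-1}|$ is at most $v_j(x)$ for $j>k$, at most $v_{j-1}(x)$ for $2\leq j\leq k$, and at most $\log2$ for $j=1$. Therefore
\[
\log|P_0(x)|\leq\sum_jv_j(x)+\log2-v_k(x).
\]
By Jensen's inequality and the bound on $\rho$,
\[
-v_k(x)\leq4\log\Big(\frac d\sigma\int_{-1}^0|x-u|^{-1/4}\rho(u)\,du\Big)\leq4\log(Cd).
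\]
Finally, $\sum_j(v_j(x)-v_j(0))=(d/\sigma)V(x)=NV(x)/4+O(1)$, uniformly on $[-1,1]$. So we can take $P=P_0\exp(-\sum_jv_j(0))$.
\end{proof}

\begin{proposition}\label{upper}
Let $L\geq3$ be odd, let $N=L-1$, and let $\ell\geq C_2L^{3/5}\log L$ be an integer. There is an admissible polynomial $A$ of order $L$ with the following properties. It has the parity of $\ell+1$, it increases strictly on $[0,\infty)$, and
\begin{equation}\label{upperest}
\begin{gathered}
\deg A\leq2\sqrt3\,N+\ell+5,\\
1-A(t)\leq2^{\ell/2}e^{NU(x)/2}\quad(0\leq x<1).
\end{gathered}
\end{equation}
\end{proposition}

\begin{proof}
With $P$ as in Lemma \ref{discrete}, define
\[
w(t)=(1-x)^N(\sqrt2\,t)^{N+\ell}P(x)^2,\qquad Z=\int_0^1w,\qquad A(t)=\frac1Z\int_0^tw .
\]
Since $N$ is even, $w\geq0$ on $[0,\infty)$. So $A$ increases strictly there, and it has the parity of $\ell+1$. Clearly $(1-t)^L$ divides $1-A(t)$, and
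\[
\deg A=3N+\ell+4d+1\leq2\sqrt3N+\ell+5 .
\]

Let $0\leq x<1$. Since $2t^2=1+x$, Lemma \ref{discrete} and Proposition \ref{potential}$(c)$,$(d)$ give
\begin{gather}
L^{-C_1}(1+x)^{\ell/2}e^{NU(x)/2}\leq w(t)\leq L^{C_1}2^{\ell/2}e^{NU(x)/2},\label{w1}\\
w(s)\leq L^{C_1}(1-x)^{\ell/2}e^{NU(x)/4}.\label{w2}
\end{gather}

We first show that $Z$ is large. Let $\delta=L^{-3/5}/4$. For $x\in[\delta,2\delta]$ we have $NU(x)/2\geq-1$ by Proposition \ref{potential}$(b)$, and $(1+x)^{\ell/2}\geq e^{\ell\delta/4}$. Since $dt/dx\geq1/4$, the first inequality in \eqref{w1} gives
\begin{equation}\label{Z}
Z\geq\tfrac14\delta L^{-C_1}e^{\ell\delta/4-1}\geq2L^{3C_1},
\end{equation}
provided the absolute constant $C_2$ is large enough. The second bound in \eqref{upperest} now follows from \eqref{w1} and the monotonicity of $U$.

It remains to prove \eqref{adm}. By \eqref{w1}, \eqref{w2} and \eqref{Z},
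\[
w(s)^2\leq L^{3C_1}(1-x)\,w(t)\leq Zs\,w(t)\qquad(0\leq s\leq1/\sqrt2).
\]
The Cauchy--Schwarz inequality and the substitution $v=\sqrt{1-u^2}$ then give
\[
\Big(\int_0^sw\Big)^2\leq\int_0^sw^2\leq Z\int_0^su\,w\big(\sqrt{1-u^2}\big)\,du=Z\int_t^1v\,w(v)\,dv\leq Z\int_t^1w .
\]
Hence $A(s)^2\leq1-A(t)\leq1-A(t)^2$ for $0\leq s\leq t$. The other cases of \eqref{adm} follow by symmetry and parity.
\end{proof}

\section{A priori bounds}

We now show that the real part of any real coiflet filter with centre $0$ and radius at most $2L-1$ is positive on $[-\pi/3,\pi/3]$, and that it is exponentially close to $1$ there.

\begin{proposition}\label{apriori}
Let $L\geq2$, and let $p$ be a real polynomial of degree at most $2L-1$ with $|p|\leq1$ on $[-1,1]$. Assume that $1-p$ vanishes at $1$ to order at least $L$, and that $p$ vanishes at $-1$ to order at least $L/2$. Then:
\begin{itemize}
\item[$(a)$] $p>0$ on $[1/2,1]$;
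\item[$(b)$] if $L\geq3$ and $\nu=2L/11$, then $1-p(x)\leq\frac52\big(\frac{15}8(1-x)\big)^\nu$ on $[-1,1]$.
\end{itemize}
\end{proposition}

We will compare $p$ with the polynomial
\begin{equation}\label{B}
B(x)=\int_{-1}^x(1-z^2)^{L-1}dz\Big/\int_{-1}^1(1-z^2)^{L-1}dz .
\end{equation}
It increases from $0$ to $1$ on $[-1,1]$ and satisfies $B(x)+B(-x)=1$. Moreover,
\begin{equation}\label{Btail}
1-B(x)\leq\tfrac12(1-x^2)^L\qquad(0\leq x\leq1).
\end{equation}
Indeed, in the integral over $[x,1]$ substitute $1-z^2=(1-x^2)(1-v^2)$ with $0\leq v\leq1$. Then $dz/dv=(1-x^2)v/z\leq1-x^2$.

For $L\geq3$ put $R=2L-1$ and
\[
Q(z)=2L^2(1+z)+\tfrac12L^2(1-z)-R^2(1-z^2)=R^2(z-a)(z-b),
\]
where $a<b$. We have $Q(-1)=L^2$, $Q(0)<0$ and $Q(1)=4L^2$. Since $R\leq2L$,
\begin{equation}\label{Qlow}
\frac{Q(z)}{(1+z)^2}\geq L^2\Big(4-\frac{13}{2(1+z)}+\frac1{(1+z)^2}\Big)\geq\nu^2\qquad\Big(\frac7{15}\leq z\leq1\Big).
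\end{equation}
Here the middle expression increases, and it equals $\nu^2$ at $7/15$. Thus $-1<a<0<b<7/15$. For $b<x<1$ define
\begin{gather*}
S(x)=\int_b^x\frac{\sqrt{Q(z)}}{1-z^2}\,dz,\qquad k(x)=\sqrt{\frac{x-b}{x-a}},\\
\omega(x)=\frac2\pi\arctan\Big(k(x)\sqrt{\frac{|a|}b}\Big).
\end{gather*}
Both $S$ and $\omega$ are positive and increasing. Apart from the factor involving $\omega$, the next lemma is a form of the bound in \cite{SUV}.

\begin{lemma}\label{incomplete}
For $L\geq3$ and $b<x<1$ we have
\begin{equation}\label{key}
1-p(x)\leq1-B(x)+2e^{-S(x)}(3/4)^{\omega(x)} .
\end{equation}
Moreover, with $k=k(x)$ and $k_\pm=\sqrt{(\pm1-b)/(\pm1-a)}$,
\begin{equation}\label{closed}
S(x)=L\log\frac{k_++k}{k_+-k}+\frac L2\log\frac{k_-+k}{k_--k}-R\log\frac{1+k}{1-k}.
\end{equation}
\end{lemma}

\begin{proof}
Take the branch of $\sqrt Q$ on $\C\setminus[a,b]$ which is positive to the right of $b$. The function $\sqrt{Q(z)}/(z^2-1)$ has residues $L$ at $1$ and $L/2$ at $-1$. It is asymptotic to $R/z$ at infinity, and it is purely imaginary on both sides of $[a,b]$. Therefore
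\[
g(x)=\re\int_b^x\frac{\sqrt{Q(z)}}{z^2-1}\,dz
\]
is single-valued and vanishes on $[a,b]$. It is harmonic elsewhere, except for the singularities $L\log|x-1|$, $\frac L2\log|x+1|$ and $R\log|x|$ at $1$, $-1$ and $\infty$. On $(b,1)$ we have $g=-S$.

The function $k$ maps the complement of $[a,b]$ in the sphere conformally onto the right half-plane. Writing $g$ as a combination of three Green functions of that half-plane gives \eqref{closed}. The same map shows that $\omega(x)$ is the harmonic measure of $[a,0]$ at $x$.

We may assume that $T=B-p$ is not identically zero. The function $\log|T|-g$ is subharmonic off $[a,b]\cup\{\pm1\}$, and it is bounded above near $1$, $-1$ and $\infty$. We have $|T|\leq2$ on $[a,b]$, and $|T|\leq3/2$ on $[a,0]$. The two-constants theorem gives
\[
\log|T(x)|-g(x)\leq\log2+\omega(x)\log\tfrac34 ,
\]
which proves \eqref{key}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori}]
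We start with $(b)$, which is trivial for $x\leq7/15$. For $7/15\leq x<1$, inequality \eqref{Qlow} gives
\[
e^{-S(x)}\leq\exp\Big(-\nu\int_{7/15}^x\frac{dz}{1-z}\Big)=\Big(\frac{15}8(1-x)\Big)^\nu .
\]
Also $(1-x)(1+x)^2\leq32/27<15/8$, so
\[
(1-x^2)^L\leq(1-x^2)^{2\nu}\leq\big(\tfrac{15}8(1-x)\big)^\nu .
\]
Now $(b)$ follows from \eqref{key} and \eqref{Btail}.

We turn to $(a)$. If $L=2$, then $T=B-p$ equals $T(0)(1-x)^2(1+x)$, where $|T(0)|\leq3/2$. On $[1/2,1]$ this gives $1-p\leq\frac5{32}+\frac9{16}<1$.

For $L\geq3$ the right-hand side of \eqref{key} decreases in $x$. So it suffices to show that it is less than $1$ at $x=1/2$.

Let $L\geq20$. Then
\[
Q(\tfrac12)=\tfrac14(L^2+12L-3)\geq\tfrac14(L+5)^2,\qquad Q'(\tfrac12)=\tfrac32L^2+R^2\leq\tfrac{11}2L^2 .
\]
Put $\delta=(L+5)^2/(22L^2)<0.072$. By convexity, $Q(\frac12-u)\geq\frac{11}2L^2(\delta-u)$ for $0\leq u\leq\delta$. In particular $b\leq\frac12-\delta$. On $[\frac12-\delta,\frac12]$ we have $(1-z^2)^{-1}\geq6/5$. Hence
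\[
S(\tfrac12)\geq\frac65\int_0^\delta\sqrt{\tfrac{11}2L^2u}\;du=\frac{(L+5)^3}{55L^2}>0.71 .
\]
For $12\leq L\leq19$, evaluation of the elementary formula \eqref{closed} also gives $S(\frac12)>0.71$. So for all $L\geq12$ the right-hand side of \eqref{key} at $1/2$ is at most
\[
\tfrac12(\tfrac34)^{12}+2e^{-0.71}<0.016+0.984=1 .
\]

For the remaining orders, the formulas for $S$, $\omega$ and $B$ give the following bounds at $x=1/2$:
\[
\begin{array}{r|ccccccccc}
L&3&4&5&6&7&8&9&10&11\\\hline
S\geq&.83&.75&.71&.69&.69&.69&.69&.70&.71\\
\omega\geq&.55&.41&.35&.32&.29&.28&.26&.25&.24\\
1-B\leq&.11&.08&.05&.04&.03&.02&.02&.01&.01
\end{array}
\]
In each column the right-hand side of \eqref{key} is less than $0.96$.
\end{proof}

\section{Proof of the main theorem}

Orthonormality will follow from a well-known consequence of Cohen's criterion \cite{Coh}.

\begin{lemma}[{\cite[Corollary 6.3.2]{Dau}}]\label{cohen}
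If a filter $m$ satisfies $(A1)$ and $m(0)=1$, and has no zeros in $[-\pi/3,\pi/3]$, then it is orthonormal.
\end{lemma}

For regularity we use the following version of the argument in \cite{CC,Vol}.

\begin{lemma}\label{decay}
Let $\lambda\colon[-1,1]\to\R$ be nondecreasing, constant on $[-1,0]$ and concave on $[0,1]$. Suppose that a coiflet filter satisfies
\[
|m(\xi)|\leq M\big(|\cos(\xi/2)|\,e^{\lambda(-\cos\xi)}\big)^\nu\qquad(\xi\in\R)
\]
for some $M,\nu>0$. Then
\[
\kappa(m)\geq\nu\Big(1-\frac{\lambda(1/2)}{\log2}\Big)-\log_2M .
\]
\end{lemma}

\begin{proof}
If $1/2\leq x\leq1$, then $\max\{0,1-2x^2\}\leq1-x$. Hence
\begin{equation}\label{pair}
\lambda(x)+\lambda(1-2x^2)\leq\lambda(x)+\lambda(1-x)\leq2\lambda(1/2).
\end{equation}
For $|\xi|>\pi$ choose $J\geq1$ with $\pi/2<2^{-J}|\xi|\leq\pi$. Put $x_j=-\cos(2^{-j}\xi)$, so that $x_{j-1}=1-2x_j^2$. Read the sequence $x_J,\dots,x_1$ from left to right, and pair each unpaired term exceeding $1/2$ with its successor, if it has one. By \eqref{pair},
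\[
\sum_{j=1}^J\lambda(x_j)\leq(J-1)\lambda(1/2)+\lambda(1).
\]
Furthermore,
\[
\prod_{j=1}^J|\cos(2^{-j-1}\xi)|=\frac{|\sin(\xi/2)|}{2^J|\sin(2^{-J-1}\xi)|}\leq2^{1/2-J}.
\]
Since $|m|\leq1$, we conclude that
\[
|\widehat\varphi(\xi)|\leq\prod_{j=1}^J|m(2^{-j}\xi)|=O\Big(\big(M2^{-\nu}e^{\nu\lambda(1/2)}\big)^J\Big).
\]
As $2^J$ is comparable to $|\xi|$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For [i], translate the coefficients so that $c=0$. By Lemma \ref{realpart} and \eqref{couple}, $\re m(\xi)=p(\cos\xi)$, where $p$ satisfies the hypotheses of Proposition \ref{apriori}. Thus $m$ has no zeros in $[-\pi/3,\pi/3]$, and it is orthonormal by Lemma \ref{cohen}.

The bound on $\kappa(m)$ is trivial for $L=2$, since $|\widehat\varphi|\leq1$. For $L\geq3$, identity \eqref{basic} and Proposition \ref{apriori}$(b)$ give
\[
|m(\xi)|^2\leq2\big(1-p(-\cos\xi)\big)\leq5\big(\tfrac{15}4\cos^2(\xi/2)\big)^{2L/11}.
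\]
Lemma \ref{decay}, with the constant function $\lambda=\log(\sqrt{15}/2)$, yields
\[
\kappa(m)\geq\frac L{11}\log_2\frac{16}{15}-\frac12\log_25\geq\frac L{120}-2 .
\]

For [ii], Lemma \ref{realpart} provides an admissible polynomial of order $L$ and degree $n\leq2R(m)$. If $n\geq2\sqrt3L$, there is nothing to prove. Otherwise Proposition \ref{lower} gives $n\geq2\sqrt3L-CL^{1/3}\log L$.

For [iii], we may assume that $L$ is odd, since a coiflet filter of order $L+1$ also has order $L$. Apply Proposition \ref{upper} with the least allowed odd $\ell$, and again with the least allowed even $\ell$. In both cases $A(t)\geq1$ for $t\geq1$. Lemma \ref{completion} gives a real filter in the first case and a symmetric filter in the second, each of radius at most $\sqrt3L+CL^{3/5}\log L$. Both satisfy
\[
|m(\xi)|\geq A(\cos(\xi/2))>0\qquad(|\xi|<\pi),
\]
so they are orthonormal.

To estimate $\kappa(m)$, put
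\[
\lambda(x)=\tfrac12\log2+\tfrac14\big(\log(1+x)+V(x)\big)\qquad(0\leq x\leq1),
\]
and $\lambda(x)=\frac12\log2$ for $x\leq0$. Since $\rho>0$, this function satisfies the hypotheses of Lemma \ref{decay}.

If $x=-\cos\xi\in[0,1)$, then $|\cos(\xi/2)|e^{\lambda(x)}=e^{U(x)/4}$. In this case \eqref{basic} and \eqref{upperest} give
\[
|m(\xi)|^2\leq2^{1+\ell/2}e^{(L-1)U(x)/2}.
\]
If $x\leq0$, then $|\cos(\xi/2)|e^{\lambda(x)}\geq1\geq|m(\xi)|$. So Lemma \ref{decay} applies with $\nu=L-1$ and $M=2^{1/2+\ell/4}$. Since $\lambda(1/2)=\log2+U(1/2)/4$, we obtain
\[
\kappa(m)\geq\gamma(L-1)-\tfrac12-\tfrac\ell4\geq\gamma L-CL^{3/5}\log L .\qedhere
\]
\end{proof}

\section{Example}

If one does not insist on the least radius, Lemma \ref{completion} gives real coiflets of all orders by a single polynomial factorization. Let $L\geq3$ be odd, and take $A(t)=B(x)$, with $B$ as in \eqref{B}. On $[-1,1]$ we have
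\[
1-B(x)^2-B(-x)^2=2B(x)B(-x)\geq0,
\]
so $A$ is admissible of order $L$. Since $L-1$ is even, $B\geq1$ on $[1,\infty)$. Lemma \ref{completion}$(a)$ therefore gives a real coiflet filter of order $L$ and radius $2L-1$, with $\re m(\xi)=B(\cos\xi)$. It is orthonormal by Theorem \ref{main}[i]. These filters are real counterparts of the complex symmetric filters of \cite{Han}.

For $L=3$ we have $B(x)=\frac12+\frac1{16}(15x-10x^3+3x^5)$ and
\[
2B(x)B(-x)=\frac{(1-x^2)^3}{128}\big((8-3x^2)^2+15x^2\big).
\]
The resulting filter is
\[
m(\xi)=B(\cos\xi)+\frac i{16}\sin^3\xi\,\big(8+\sqrt{15}\cos\xi-3\cos^2\xi\big).
\]

\end{document}
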